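\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Non-convexity of level sets by barriers]
{A barrier proof of the non-convexity of level sets for $k$-Hessian equations in convex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xiao showed that, for $n\geq 2k$, the solution of a $k$-Hessian equation in a convex ring may have a non-convex sublevel set. We prove their theorem by comparing the solution with two barriers, without Hessian measures. The outer domain may be any smooth bounded convex domain, and its boundary may have flat pieces.
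\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_1,\Omega_2\subset\R^n$ be bounded convex domains with $\ol\Omega_2\subset\Omega_1$. On the \emph{convex ring} $\Omega=\Omega_1\setminus\ol\Omega_2$ we study the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\s_k(D^2u)&=1 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega_1,\\
u&=-M &&\text{on }\partial\Omega_2,
\end{aligned}
\right.
\end{equation}
where $M>0$ and $\s_k$ of a symmetric matrix is the $k$-th elementary symmetric function of its eigenvalues. Two level sets of $u$ are prescribed, and both bound convex sets.

\begin{question}\label{q}
Must the level sets between them bound convex sets as well?
\end{question}

For harmonic and $p$-harmonic functions the answer is yes, by Gabriel \cite{Gab} and Lewis \cite{Lew}. Caffarelli--Spruck \cite{CS} treated a class of semilinear equations. Positive results for more general operators come from quasiconcave envelopes \cite{BLS} and from constant rank theorems \cite{Kor,BGMX}.

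Semilinear counterexamples were found by Monneau--Shahgholian \cite{MS} in the plane and by Hamel--Nadirashvili--Sire \cite{HNS} in every dimension. In \cite{HNS} the inner domain is a small hole placed off center. Wang--Xiao \cite{WX} carried this construction over to \eqref{eq:main} and answered Question \ref{q} negatively for $n\geq2k$. They estimate two derivatives of the solution in terms of the radius of the hole, shrink the hole to a point, and identify the limit through the Hessian measures of Trudinger--Wang \cite{TW99,TW02}. B.~Wang, C.~Wang and Z.~Wang \cite{WWW} have since obtained counterexamples in exterior domains, again using Hessian measures.

\begin{defin}
Let $\Gamma_k$ be the set of symmetric $n\times n$ matrices on which $\s_1,\dots,\s_k$ are all positive. A $C^2$ function is \emph{$k$-convex} if its Hessian lies in $\ol\Gamma_k$ everywhere, and \emph{strictly $k$-convex} if it lies in $\Gamma_k$. A \emph{solution} of \eqref{eq:main} is a strictly $k$-convex $u\in C^2(\Omega)\cap C(\ol\Omega)$ satisfying \eqref{eq:main}. We extend it by $-M$ on $\Omega_2$, call the extension $\tilde u$, and say that $u$ is \emph{quasiconvex} if every set $\{x\in\Omega_1:\tilde u(x)\leq\lambda\}$ is convex.
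\end{defin}

We give a short proof of the main theorem of \cite{WX}, in the following form.

\begin{theorem}\label{thm}
Let $n\geq2k$, let $\Omega_1\subset\R^n$ be any smooth bounded convex domain, and put $M_1=1+(\diam\Omega_1)^2$. There is a point $x_0\in\Omega_1$ such that, for every $M>M_1$ and every sufficiently small $\e>0$, problem \eqref{eq:main} with $\Omega_2=B_\e(x_0)$ has a unique solution $u$, and $u$ is not quasiconvex.

The solution is smooth in $\Omega$. It is smooth on $\ol\Omega$ if the principal curvatures of $\partial\Omega_1$ satisfy
\begin{equation}\label{eq:curv}
\s_{k-1}(\kappa_1,\dots,\kappa_{n-1})>0\quad\text{on }\partial\Omega_1\qquad(\s_0=1).
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:curv} is necessary for $u\in C^2(\ol\Omega)$. Indeed, the tangential block of $D^2u$ on $\partial\Omega_1$ is $|Du|\operatorname{diag}(\kappa_i)$, and $\s_{k-1}$ of this block is positive when $D^2u\in\Gamma_k$. The proof in \cite{WX} uses \eqref{eq:curv} implicitly, since it starts from a solution that is smooth on $\ol\Omega_1$. Under \eqref{eq:curv} our proof consists of Sections \ref{sec:dp} and \ref{sec:pf}. Section \ref{sec:flat} serves only to cover the remaining convex domains.
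\end{remark}

The proof rests on the inequality $u\geq\rho+t\Phi$. Here $\rho$ is a fixed subsolution vanishing on $\partial\Omega_1$, $\Phi$ is the fundamental solution, and $t$ is small when the hole is small. So $u$ is close to $0$ at a point near $\partial\Omega_1$, even if the hole lies just behind that point. On the other hand, a paraboloid keeps $u$ below a fixed negative constant at a point deep inside $\Omega_1$. This already violates convexity. We never pass to the limit $\e=0$, and we need no derivative estimate with controlled dependence on $\e$.

The off-center hole and the test along a segment are taken from \cite{HNS,WX}. Adding a small multiple of a function with a pole is the classical way to show that a point is removable; see \cite{Lab} for the potential theory of $\s_k$. The function $\Phi$ appears in \cite{WX,WWW} as an upper barrier for gradient estimates, and our main change is to use it in a lower barrier. Existence for a fixed hole comes from B.~Guan's subsolution theorem \cite{BG} and a smoothed maximum \cite{PG}, as it does in \cite{WWW}; see also \cite{GMZ} for punctured domains.

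\section{Solvability of the Dirichlet problem}\label{sec:dp}

In this section and the next, $n\geq2k$, $d=\diam\Omega_1$, and $M>M_1=1+d^2$. The hole is a ball $B_\e=B_\e(0)$ with $\ol B_\e\subset\Omega_1$, so $\Omega=\Omega_1\setminus\ol B_\e$.

\subsection{Comparison and gluing}
We recall from \cite{CNS} that $\Gamma_k$ is a convex cone, that it is the component of $\{\s_k>0\}$ containing the positive definite matrices, and that $\s_k^{1/k}$ is concave on $\ol\Gamma_k=\{\s_1,\dots,\s_k\geq0\}$. By homogeneity,
\begin{equation}\label{eq:add}
\s_k^{1/k}(P+Q)\geq\s_k^{1/k}(P)+\s_k^{1/k}(Q)\qquad\text{for }P,Q\in\ol\Gamma_k.
\end{equation}
Hence the set $K=\{P\in\ol\Gamma_k:\s_k(P)\geq1\}\subset\Gamma_k$ is closed and convex, and $K+\ol\Gamma_k\subset K$. We call $v$ a \emph{subsolution} if $D^2v\in K$ everywhere. Thus a subsolution plus a $k$-convex function is a subsolution.

\begin{lemma}\label{lem:comp}
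Let $D$ be a bounded open set and $v,w\in C^2(D)\cap C(\ol D)$. If $v$ is a subsolution, $\s_k(D^2w)\leq1$ in $D$, and $v\leq w$ on $\partial D$, then $v\leq w$ in $D$.
\end{lemma}

\begin{proof}
Otherwise $v+\delta|x|^2-w$ has an interior maximum for small $\delta>0$. There $D^2w-D^2v$ is positive definite, so $\s_k(D^2w)>1$ by \eqref{eq:add}, a contradiction.
\end{proof}

In particular, \eqref{eq:main} has at most one solution.

Fix a smooth convex $\gamma:\R\to\R$ with $\gamma(s)=\max(s,0)$ for $|s|\geq1$, and put $f\vee g=g+\gamma(f-g)$. Then $f\vee g=\max(f,g)$ wherever $|f-g|\geq1$, and
\[
D^2(f\vee g)\geq\theta D^2f+(1-\theta)D^2g,\qquad\theta=\gamma'(f-g)\in[0,1].
\]
So $f\vee g$ is a subsolution if both $f$ and $g$ are, and it is $k$-convex if both are.

\subsection{$C^0$ estimates}
Fix a subsolution $\rho\in C^\infty(\Omega_1)\cap C(\ol\Omega_1)$ with $\rho=0$ on $\partial\Omega_1$, as follows. If \eqref{eq:curv} holds, let $\rho\in C^\infty(\ol\Omega_1)$ be the strictly $k$-convex solution of $\s_k(D^2\rho)=1$ with zero boundary values \cite[Theorem 1]{CNS}. Otherwise let $\rho$ be the convex solution of $\det D^2\rho=1$ with zero boundary values, which exists in $C^\infty(\Omega_1)\cap C(\ol\Omega_1)$ for every bounded convex domain \cite{CY}. It is a subsolution by the arithmetic--geometric mean inequality. In both cases $\Delta\rho>0$, so $\rho<0$ in $\Omega_1$.

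Next let
\[
\Phi(x)=-1-\int_{|x|}^{d}s^{1-n/k}\,ds,
\]
so that $\Phi\leq-1$ on $\ol\Omega_1\setminus\{0\}$. The eigenvalues of $D^2\Phi$ are $|x|^{-n/k}(1-\frac nk,1,\dots,1)$, which gives
\[
\s_j(D^2\Phi)=\binom nj\Big(1-\frac jk\Big)|x|^{-jn/k}.
\]
Thus $\Phi$ is $k$-convex and $\s_k(D^2\Phi)=0$ away from $0$. Define $t=t(\e)>0$ by requiring $t\Phi=-M$ on $\partial B_\e$. Since $n\geq2k$, the integral diverges at $0$, and therefore
\begin{equation}\label{eq:t}
t\to0\quad\text{as }\e\to0.
\end{equation}

\begin{lemma}\label{lem:c0}
Let $u$ be a solution of \eqref{eq:main}. Then
\begin{enumerate}
\item[(a)] $u\geq\rho+t\Phi$ in $\Omega$;
\item[(b)] $u(y)\leq-R^2/(2n)$ whenever $B_R(y)\subset\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho+t\Phi$ is a subsolution. It is at most $0$ on $\partial\Omega_1$ and at most $-M$ on $\partial B_\e$, so Lemma \ref{lem:comp} gives (a).

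The same lemma gives $u\leq0$. The paraboloid $p=(|x-y|^2-R^2)/(2n)$ vanishes on $\partial B_R(y)$ and has $\s_k(D^2p)=\binom nk n^{-k}\leq1$. Hence $u\leq p$ in $B_R(y)$, which gives (b).
\end{proof}

\subsection{Existence}
We use the following case of a general theorem of B.~Guan.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:guan}
Let $D\subset\R^n$ be a smooth bounded domain and let $v\in C^\infty(\ol D)$ be a subsolution. Then there is a strictly $k$-convex $u\in C^\infty(\ol D)$ with $\s_k(D^2u)=1$ in $D$ and $u=v$ on $\partial D$.
\end{theorem}

The function $q=|x|^2-\e^2-M$ is a subsolution. It equals $-M$ on $\partial B_\e$, and $q<-1$ on $\partial\Omega_1$ because $M>M_1$. Choose $A\geq1$ with $A\rho<-M-1$ on $\partial B_\e$. Then
\begin{equation}\label{eq:sub}
\ul u=q\vee(A\rho)\in C^\infty(\Omega)\cap C(\ol\Omega)
\end{equation}
is a subsolution with the boundary values of \eqref{eq:main}. Under \eqref{eq:curv} it is smooth on $\ol\Omega$, and Theorem \ref{thm:guan} yields:

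\begin{lemma}\label{lem:ex1}
If \eqref{eq:curv} holds, then \eqref{eq:main} has a solution $u\in C^\infty(\ol\Omega)$.
\end{lemma}

\begin{remark}
Although we do not need this below, uniqueness holds even without assuming $k$-convexity. Let $u\in C^2(\Omega)\cap C(\ol\Omega)$ satisfy \eqref{eq:main}. For small $\delta>0$, the function $u-\delta\log(|x|-\e)$ attains its minimum at an interior point $x$. So $H=D^2u(x)$ is positive definite on $x^\perp$. With $e=x/|x|$, we have
\[
\s_k(H+s\,e\otimes e)=1+s\,\s_{k-1}(H|_{x^\perp})>0\qquad\text{for }s\geq0,
\]
and $H+s\,e\otimes e$ is positive definite for large $s$. Hence $H\in\Gamma_k$. As $\Omega$ is connected, $D^2u\in\Gamma_k$ throughout $\Omega$.
\end{remark}

\section{Boundaries with vanishing curvature}\label{sec:flat}

When \eqref{eq:curv} fails, we apply Theorem \ref{thm:guan} on smaller rings and use the interior estimates of Chou--Wang.

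\begin{theorem}[{\cite[Theorems 3.2 and 4.1]{CW}}]\label{thm:cw}
Let $u$ be smooth and strictly $k$-convex, with $\s_k(D^2u)=1$, near the closure of a bounded open set $U$.
\begin{enumerate}
\item[(a)] If $B_r(x)\subset U$, then $|Du(x)|\leq C(n,k,r,\sup_U|u|)$.
\item[(b)] If $w\in C^2(\ol U)$ is $k$-convex, $w>u$ in $U$, and $w=u$ on $\partial U$, then $(w-u)^4|D^2u|\leq C$ in $U$. Here $C$ depends only on $n$, $k$, and bounds for $\diam U$ and the $C^1$ norms of $u$ and $w$ on $U$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ex2}
For small $\e>0$, problem \eqref{eq:main} has a solution $u\in C^\infty(\Omega)\cap C(\ol\Omega)$.
\end{lemma}

\begin{proof}
We first construct a function $w$ to use in (b). Let $\mu(x)=\inf\{s>0:x\in s\Omega_1\}$. This function is convex, smooth away from $0$, less than $1$ in $\Omega_1$, and equal to $1$ on $\partial\Omega_1$. Fix a ball $\ol B_r\subset\Omega_1$ centered at $0$, and $L>0$ with $L(\mu-1)<\Phi-1$ on $\partial B_r$. Put
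\[
G=\Phi\quad\text{in }B_r\setminus\{0\},\qquad G=\Phi\vee\big(L(\mu-1)\big)\quad\text{in }\ol\Omega_1\setminus B_r.
\]
Then $G$ is smooth and $k$-convex on $\ol\Omega_1\setminus\{0\}$ and vanishes on $\partial\Omega_1$. Moreover $\s_k(D^2G)$ is bounded, because it is zero near $0$. By \eqref{eq:t}, for small $\e<r$ the function $w=tG$ satisfies $\s_k(D^2w)<1$ on $\ol\Omega$, and $w=\ul u$ on $\partial\Omega$. Fix such an $\e$.

The function $\eta=\delta(1-\mu)(|x|-\e)$ is smooth on $\ol\Omega$, positive in $\Omega$, and zero on $\partial\Omega$. Choose $\delta>0$ so small that $\s_k(D^2(w-\eta))\leq1$. Then $\ul u\leq w-\eta$ in $\Omega$ by Lemma \ref{lem:comp}.

For large $j$ let $D_j=(1-\frac1j)\Omega_1\setminus\ol B_{\e+1/j}$. Theorem \ref{thm:guan} gives a strictly $k$-convex $u_j\in C^\infty(\ol D_j)$ with $\s_k(D^2u_j)=1$ and $u_j=\ul u$ on $\partial D_j$. By Lemma \ref{lem:comp},
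\begin{equation}\label{eq:sandwich}
\ul u\leq u_j\leq w-\eta\quad\text{in }D_j.
\end{equation}
Fix $s>0$. The open sets $\{u_j<w-s\}$ all lie in $\{\ul u\leq w-s\}$, which is a compact subset of $\Omega$. On this compact set, (a) bounds $|Du_j|$ uniformly for large $j$. Now (b), applied to $u_j$ and $w-s$, together with \eqref{eq:sandwich}, bounds $|D^2u_j|$ on $\{\eta>2s\}$ uniformly for large $j$. These sets exhaust $\Omega$ as $s\to0$.

So on each compact subset of $\Omega$ the Hessians $D^2u_j$ stay in a compact subset of $\Gamma_k$, where $\s_k^{1/k}$ is concave and uniformly elliptic. By the Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ to a strictly $k$-convex $u$ with $\s_k(D^2u)=1$. Since $\ul u\leq u\leq w$, the limit is continuous on $\ol\Omega$ and has the required boundary values.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:pf}

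\begin{proof}
Fix a ball with $\ol B_R(y)\subset\Omega_1$ and put $c=R^2/(2n)$, so that $c<M_1$. Since $\rho$ vanishes on $\partial\Omega_1$, there is a point $z\in\Omega_1\setminus\ol B_R(y)$ with $\rho(z)>-c$. Let $x_0\in\Omega_1$ be any point beyond $z$ on the ray from $y$ through $z$, and take $x_0$ as the origin.

Let $M>M_1$. By \eqref{eq:t}, for all small $\e$ we have $\rho(z)+t\Phi(z)>-c$, and the ring $\Omega=\Omega_1\setminus\ol B_\e(x_0)$ contains $z$ and $B_R(y)$. Lemma \ref{lem:ex1} or Lemma \ref{lem:ex2} provides a solution $u$ with the stated regularity, and it is unique by Lemma \ref{lem:comp}. Lemma \ref{lem:c0} gives
\[
\tilde u(x_0)=-M<-c,\qquad \tilde u(y)\leq-c,\qquad \tilde u(z)>-c.
\]
Since $z$ lies on the segment from $x_0$ to $y$, the set $\{\tilde u\leq-c\}$ is not convex.
\end{proof}

\end{document}
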